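\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}

\begin{document}
\title{Small critical graphs containing a given graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}
\maketitle

\begin{abstract}
Let $k\geq 4$ and let $H$ be a graph on $n$ vertices which is a proper subgraph of some $k$-critical graph. We prove that $H$ is an induced subgraph of a $k$-critical graph with at most $(8+\lceil\log_2(k-2)\rceil)n+4k$ vertices. This answers a question in the book of Jensen and Toft, who ask for a bound linear in $n$. The earlier bound, due to Stiebitz, is quadratic.

When $\chi(H)\leq k-2$ and the copy of $H$ need not be induced, we show that $2n+O(k)$ vertices suffice, and that this is tight up to the additive term.

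A linear bound still holds if the critical graph has to retain the girth of $H$, up to any fixed value. It follows that for every fixed $2$-edge-connected graph $F$ there are $F$-free $k$-critical graphs whose number of edges is within a constant factor of the Tur\'an number of $F$.
\end{abstract}

\section{Introduction}

A graph is {\em $k$-critical} if its chromatic number is $k$ and all its proper subgraphs are $(k-1)$-colorable (see \cite[Chapter 5]{JT} for a survey). The $3$-critical graphs are the odd cycles, but for $k\geq 4$ the class is very rich. One way to measure this is to ask which graphs can appear inside a $k$-critical graph, and how much room they need.

If $e$ is an edge of a $k$-critical graph $G$, then $G-e$ has a $(k-1)$-coloring, and the ends of $e$ get the same color in it. Accordingly, call a graph $H$ {\em $k$-admissible} if it is $(k-1)$-colorable and, for every edge $e$ of $H$, the graph $H-e$ has a $(k-1)$-coloring in which the ends of $e$ have the same color. Every proper subgraph of a $k$-critical graph is $k$-admissible. Using products of graphs, Greenwell and Lov\'asz proved the converse.

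\begin{theorem}[\cite{GL}]\label{thm:GL}
For $k\geq 4$, a graph is a proper subgraph of some $k$-critical graph if and only if it is $k$-admissible.
\end{theorem}

Let $f_k(n)$ be the least number $N$ such that every $k$-admissible graph on $n$ vertices is a subgraph of a $k$-critical graph with at most $N$ vertices. Stiebitz \cite{St} showed that $f_k(n)=O(n^2)$ for every fixed $k$. This leads to the following question, see \cite[Problem 5.10]{JT}: {\em Is there, for every $k\geq 4$, a constant $c_k$ such that $f_k(n)\leq c_kn$?}

The difficulty is that $H$ may have order $n^2$ edges, each of which has to be made critical, so one cannot afford a separate gadget for every edge. We show that the answer is nevertheless positive.

\begin{theorem}\label{thm:main}
Let $k\geq 4$. Every $k$-admissible graph on $n$ vertices is an induced subgraph of a $k$-critical graph with at most
$$\big(8+\lceil\log_2(k-2)\rceil\big)\,n+4k$$
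vertices.
\end{theorem}

The proof does not rely on Theorem \ref{thm:GL}. Its starting point is the dense $4$-critical graph of Toft \cite{To}, which consists of a complete bipartite graph with an odd cycle matched to each of its two sides. We replace the complete bipartite graph by one that records the non-edges of $H$. The resulting graph has $O(n)$ vertices, and each of its colorings points to an edge of $H$.

Every graph $H$ with $\chi(H)\leq k-2$ is $k$-admissible, since the two ends of any edge can be given a new color. For these graphs we find the optimal multiplicative constant. The lower bound follows from a lemma of Luo, Ma and Yang \cite{LMY}.

\begin{theorem}\label{thm:two}
Let $k\geq 4$. Every graph $H$ on $n$ vertices with $\chi(H)\leq k-2$ is a subgraph of a $k$-critical graph with at most $2n+9k$ vertices. For every $n\geq k+1$ there is such a graph $H$ which is contained in no $k$-critical graph with fewer than $2n-k+2$ vertices.
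\end{theorem}

Since Theorem \ref{thm:main} encodes the non-edges of $H$, it may place a sparse graph in a very dense one. Can this be avoided? M\"uller \cite{Mu} showed that the colorings of a given set of vertices can be prescribed by a graph without short cycles, which yields a version of Theorem \ref{thm:GL} for graphs of large girth. We prove such a version with a linear number of vertices. Let $H\times K_2$ denote the bipartite double cover of $H$. It has two copies of $V(H)$ as its sides, and the first copy of $u$ is adjacent to the second copy of $v$ when $uv\in E(H)$.

\begin{theorem}\label{thm:girth}
For every $k\geq 4$ and $g\geq 3$ there is a constant $C=C(k,g)$ with the following property. Every $k$-admissible graph $H$ on $n$ vertices is an induced subgraph of a $k$-critical graph $G$ such that
\begin{enumerate}
\item $G$ has at most $Cn$ vertices and at most $3e(H)+Cn$ edges,
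\item the edges of $G$ that lie on cycles shorter than $g$ form a graph isomorphic to a subgraph of the disjoint union of $H$ and $H\times K_2$.
\end{enumerate}
In particular, if the girth of $H$ is at least $g$ then so is the girth of $G$, and the same holds for the odd girth.
\end{theorem}

As an application, being critical costs only a constant factor in Tur\'an type problems. For a family of graphs $\F$, let $ex(n,\F)$ be the maximum number of edges in an $\F$-free graph on $n$ vertices. Let $ex_k(n,\F)$ be the same maximum taken over $\F$-free $k$-critical graphs with at most $n$ vertices.

\begin{corollary}\label{cor:turan}
Let $k\geq 4$ and let $\F$ be a finite family of $2$-edge-connected graphs, each with at least three vertices. Then $ex_k(n,\F)=\Theta(ex(n,\F))$ as $n$ tends to infinity.
\end{corollary}

For families of odd cycles this was proved, with much better constants, by Pegden \cite{Pe}. The corollary applies also to even cycles and to the graphs $K_{s,t}$ with $s,t\geq 2$, including those whose Tur\'an number is not known.

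Section 2 collects a few simple facts about list colorings. Theorems \ref{thm:main} and \ref{thm:two} are proved in Sections 3 and 4, respectively. Section 5 contains the proofs of Theorem \ref{thm:girth} and Corollary \ref{cor:turan}, and Section 6 lists some questions that remain open.

\section{Auxiliary Results}

Throughout, $k\geq 4$, $q=k-1$ and $[q]=\{1,\ldots,q\}$. A {\em list graph} is a graph in which every vertex has a list of colors contained in $[q]$. A {\em coloring} of it is a proper coloring in which each vertex gets a color from its list. An ordinary graph is viewed as a list graph with all lists equal to $[q]$.

Given a list graph $\Gamma$, let $\Gamma^+$ be the ordinary graph obtained by adding a clique on new vertices $p_1,\ldots,p_q$, and joining each vertex $v$ of $\Gamma$ to $p_c$ for every color $c$ that is not in the list of $v$. We say that $\Gamma$ {\em encloses} a subgraph $H$ if $\Gamma$ has no coloring, but $\Gamma-e$ has one for every $e\in E(H)$.

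\begin{lemma}\label{lem:enclose}
Let $H$ be a graph without isolated vertices.
\begin{enumerate}
\item If a list graph $\Gamma$ encloses $H$, then so does $\Gamma^+$.
\item An ordinary graph that encloses $H$ has a $k$-critical subgraph containing $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a coloring of $\Gamma^+$ we may rename the colors so that $p_c$ has color $c$ for all $c$. Hence $\Gamma^+$ has a coloring if and only if $\Gamma$ has one. The same is true after deleting an edge of $H$ from both, and this gives the first part.

For the second part, let $G$ be a minimal subgraph that is not $q$-colorable. Then $G$ is $k$-critical. It contains every edge $e$ of $H$, since deleting $e$ from the whole graph leaves a $q$-colorable graph. As $H$ has no isolated vertices, $G$ contains all its vertices as well.
\end{proof}

Isolated vertices are easily dealt with. If $H$ has some, let $H'$ be obtained from $H$ by adding one new vertex adjacent to exactly these vertices. Otherwise let $H'=H$. The only new component is a star, so the following is immediate.

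\begin{lemma}\label{lem:isolated}
If $H$ is a $k$-admissible graph on $n\geq 1$ vertices, then $H'$ is $k$-admissible, has at most $n+1$ vertices, has no isolated vertices, and contains $H$ as an induced subgraph.
\end{lemma}

We also need a standard fact about cycles.

\begin{lemma}\label{lem:cycle}
An odd cycle with lists of size two has a coloring if and only if the lists are not all equal.
\end{lemma}

\begin{proof}
If all lists are equal there is no coloring. Otherwise, some adjacent vertices $x,y$ have different lists. Give $x$ a color that is not in the list of $y$, and continue greedily around the cycle, ending at $y$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The construction has three steps. In Step 1 we build a list graph whose colorings select an edge of $H$. In Step 2 we build one that can force any given vertex of $H$ to have color $1$, while allowing arbitrary colors on all the others. In Step 3 we combine them, so that both ends of the selected edge are forced to have color $1$.

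\subsubsection*{Step 1: Edge selectors}

Let $F$ be a graph with at least one edge. An {\em edge selector} for $F$ is a list graph with distinct vertices $s_u,t_u$ for $u\in V(F)$, called its {\em outputs}, that satisfies the following.
\begin{itemize}
\item[(S1)] For every coloring there is an edge $uv$ of $F$ such that $s_u$ and $t_v$ have color $1$.
\item[(S2)] For every edge $uv$ of $F$ there is a coloring in which $s_u$ and $t_v$ have color $1$ and all other outputs have color $2$.
\end{itemize}

\begin{lemma}\label{lem:selector}
Every graph $F$ with $n$ vertices and at least one edge has an edge selector with at most $6n+2$ vertices.
\end{lemma}

\begin{proof}
Take an odd cycle of length $n$ or $n+1$. Label $n$ of its vertices $x_u$, $u\in V(F)$, and give them the list $\{1,2,3\}$. The remaining vertex, if there is one, gets the list $\{1,3\}$. Join each $x_u$ to a new vertex $s_u$ with list $\{1,2\}$. This list graph has two properties.
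\begin{itemize}
\item In every coloring some $s_u$ has color $1$. Indeed, the odd cycle cannot be colored with $1$ and $3$ only, so some $x_u$ has color $2$.
\item For each $u$ there is a coloring in which $s_u$ has color $1$ and every other $s_w$ has color $2$. To get it, give $x_u$ color $2$ and color the rest of the cycle alternately with $1$ and $3$.
\end{itemize}
Take a second, disjoint copy of this list graph, and write $t_u$ for the copy of $s_u$. For every $v\in V(F)$ add two vertices $a_v,b_v$ with list $\{1,3\}$, and the edges $t_va_v$ and $a_vb_v$. Finally, join $s_u$ to $b_v$ for every ordered pair $(u,v)$ with $uv\notin E(F)$, including the pairs with $u=v$. There are at most $2(2n+1)+2n$ vertices.

In any coloring there are $u$ and $v$ such that $s_u$ and $t_v$ have color $1$. Then $a_v$ has color $3$ and $b_v$ has color $1$. Hence $s_u$ and $b_v$ are not adjacent, that is, $uv\in E(F)$. This proves (S1).

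Given an edge $uv$ of $F$, color the two copies so that $s_u$ and $t_v$ are the only outputs of color $1$. Color $a_v$ with $3$ and $b_v$ with $1$. For $w\neq v$ color $a_w$ with $1$ and $b_w$ with $3$. The only vertices $s_x$ and $b_y$ with equal colors are $s_u$ and $b_v$, and these are not adjacent. This proves (S2).
\end{proof}

\subsubsection*{Step 2: Forcing a color}

Suppose that two adjacent vertices $u,u'$ are joined to all vertices of a clique of size $q-2$ on which color $1$ is forbidden. Then one of $u,u'$ has color $1$. This is the familiar gadget $K_k$ minus an edge from the construction of Haj\'os \cite{Ha}. A separate clique for each $u$ would already give a bound linear in $n$. The next lemma shows that the cliques can share most of their vertices. Put $\ell=\lceil\log_2(k-2)\rceil$.

\begin{lemma}\label{lem:force}
Let $V$ be a set of $n$ vertices. There is a list graph $D$ consisting of $V$, a vertex $u'$ for each $u\in V$, and at most $\ell n+k-3$ further vertices, with the following properties.
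\begin{enumerate}
\item The set $V$ is independent, its vertices have the list $[q]$, and the maximum degree of $D$ is bounded by a function of $k$.
\item In every coloring of $D$ and for every $u\in V$, one of $u,u'$ has color $1$.
\item Every map $\varphi:V\to[q]$ extends to a coloring of $D$ in which, for all $u\in V$, the vertex $u'$ has color $3$ if $\varphi(u)=1$ and color $1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=q-1=k-2$. Partition $V$ into {\em groups} of size $m$, except for one group that may be smaller. Split each group into two parts whose sizes differ by at most one, split each part in the same way, and continue until only singletons remain. Let $\T$ be the family of all sets arising in this process, including the groups. If $X\in\T$ is not a group, let $X^*$ denote the set that was split to produce it.

For each $X\in \T$ take a clique $K(X)$ of new vertices with list $\{2,\ldots,q\}$. Its size is $m-|X|$ if $X$ is a group and $|X^*|-|X|$ otherwise. Join all of $K(X)$ to all of $K(Y)$ whenever $Y\subsetneq X$. For each $u\in V$ give $u$ and $u'$ the list $[q]$, and join them to each other and to all of $K(X)$ for every $X\in\T$ containing $u$. This defines $D$.

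The cliques of the groups have at most $m-1=k-3$ vertices in total. When a set $X$ is split, the cliques of its two parts have $|X|$ vertices together. Each $u\in V$ lies in at most $\ell$ sets that are split, so the number of further vertices is as claimed. Every edge of $D$ stays within the structure built on a single group, and Part 1 follows.

The members of $\T$ containing a given vertex $u$ form a chain $X_0\supset X_1\supset\cdots\supset X_j=\{u\}$. The union of their cliques is a clique of size
$$(m-|X_0|)+(|X_0|-|X_1|)+\cdots+(|X_{j-1}|-1)=m-1=q-2.$$
Together with $u$ and $u'$ it forms a clique of size $q$. Color $1$ must appear on this clique, and only $u$ and $u'$ have it in their lists. This proves Part 2.

For Part 3, let $\psi(u)=\varphi(u)$ if $\varphi(u)\neq1$, and $\psi(u)=3$ otherwise. The colors prescribed for $u$ and $u'$ are then $1$ and $\psi(u)$, in some order. For $X\in\T$ we choose sets of colors $A(X)\subseteq B(X)$, starting from the groups and moving down. Let $B(X)=\{2,\ldots,q\}$ if $X$ is a group, and $B(X)=A(X^*)$ otherwise. Choose $A(X)$ so that
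$$\psi(X)\subseteq A(X)\subseteq B(X)\qquad\text{and}\qquad |A(X)|=|X|.$$
This is possible because $\psi(X)\subseteq B(X)$ and $|\psi(X)|\leq|X|\leq|B(X)|$.

The set $B(X)\setminus A(X)$ has exactly $|K(X)|$ colors, and we use them on $K(X)$, one for each vertex. If $Y\subsetneq X$, then $K(Y)$ receives colors from $B(Y)\subseteq A(X)$. If $u\in X$, then $u$ and $u'$ receive colors from $A(X)\cup\{1\}$. None of these colors appears on $K(X)$, so the coloring is proper.
\end{proof}

\subsubsection*{Step 3: Putting the parts together}

Let $H$ be a $k$-admissible graph without isolated vertices, and let $S$ be an edge selector for $H$. Let $D$ be the list graph of Lemma \ref{lem:force} for $V=V(H)$, taken disjoint from $S$. Define $\Gamma(H,S)$ to be the union of $H$, $D$ and $S$, together with the edges $u's_u$ and $u't_u$ for all $u\in V(H)$.

\begin{lemma}\label{lem:gamma}
The list graph $\Gamma(H,S)$ encloses $H$ and contains it as an induced subgraph.
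\end{lemma}

\begin{proof}
No edge was added inside $V(H)$, so $H$ is induced. Suppose that $\Gamma(H,S)$ has a coloring. By (S1) there is an edge $uv$ of $H$ such that $s_u$ and $t_v$ have color $1$. Then neither $u'$ nor $v'$ has color $1$. By Part 2 of Lemma \ref{lem:force}, both $u$ and $v$ have color $1$, a contradiction.

Now let $e=uv$ be an edge of $H$. Since $H$ is $k$-admissible, $H-e$ has a $q$-coloring $\varphi$ with $\varphi(u)=\varphi(v)$, and we may assume that this color is $1$. Extend $\varphi$ to $D$ by Part 3 of Lemma \ref{lem:force}, and color $S$ as in (S2). It remains to check the edges $w's_w$ and $w't_w$. If $w\notin\{u,v\}$, then $s_w$ and $t_w$ have color $2$, while $w'$ has color $1$ or $3$. If $w\in\{u,v\}$, then $s_w$ and $t_w$ have colors in $\{1,2\}$, while $w'$ has color $3$. Thus $\Gamma(H,S)-e$ has a coloring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
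Let $H'$ be the graph of Lemma \ref{lem:isolated}, and let $n'\leq n+1$ be its number of vertices. Let $S$ be the edge selector for $H'$ given by Lemma \ref{lem:selector}. By Lemmas \ref{lem:gamma} and \ref{lem:enclose}, the graph $\Gamma(H',S)^+$ has a $k$-critical subgraph $G$ containing $H'$. The graph $H'$, and hence also $H$, is induced in $G$. Counting the vertices of $D$, of $S$ and of the added clique gives
$$|V(G)|\leq(2n'+\ell n'+k-3)+(6n'+2)+(k-1)\leq(8+\ell)n+\ell+2k+6.$$
As $\ell\leq k-3$ and $k\geq 4$, this is at most $(8+\ell)n+4k$.
\end{proof}

\section{The case $\chi(H)\leq k-2$}

Here all edges can be handled by small changes to one fixed coloring of $H$. It is therefore enough to select a pair of color classes, and then one vertex in each of them.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:two}]
The case $n=1$ is trivial. For $n\geq2$ we may add edges to $H$ and assume that it is complete multipartite, with nonempty classes $V_i$, $i\in I=\{2,\ldots,m+1\}$, where $2\leq m\leq k-2$. Note that $I\subseteq[q]$.

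Give each vertex of $V_i$ the list $\{1,i\}$. Choose two distinct colors $\alpha_i,\beta_i\in[q]\setminus\{i\}$, both different from $1$ if $q\geq4$. For each $i\in I$ add an odd cycle $C_i$ of length $|V_i|+1$ or $|V_i|+2$, whose vertices are the following:
\begin{itemize}
\item for each $u\in V_i$, a vertex $x_u$ which is adjacent to $u$ and has the list $\{i,\alpha_i,\beta_i\}$;
\item a vertex $y_i$, whose list is $\{\alpha_i,\beta_i\}$ if $q=3$ and $\{1,\alpha_i,\beta_i\}$ if $q\geq4$;
\item possibly one more vertex, with list $\{\alpha_i,\beta_i\}$.
\end{itemize}
If $q\geq4$, add also the edge selector of Lemma \ref{lem:selector} for the complete graph on $I$, and join $y_i$ to its outputs $s_i$ and $t_i$. We show that the resulting list graph $\Gamma$ encloses $H$.

Suppose that $\Gamma$ has a coloring. There are two indices $i\in I$ for which $y_i$ has color $\alpha_i$ or $\beta_i$. For $q=3$ this holds by the choice of the lists, and for $q\geq4$ it follows from (S1). For each such $i$ the odd cycle $C_i$ must use a third color, so some $x_u$ with $u\in V_i$ has color $i$. Then $u$ has color $1$. We have found two vertices of color $1$ in different classes of $H$, a contradiction.

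Next let $e=uv$, where $u\in V_i$ and $v\in V_j$. Give $u$ and $v$ color $1$, and give every other vertex of $H$ the index of its class. Color $x_u$ with $i$, and color the path $C_i-x_u$ alternately with $\alpha_i$ and $\beta_i$, in such a way that $y_i$ does not get color $2$. Treat $x_v$ and $C_j$ in the same way. If $q=3$ then $m=2$, and this is a coloring of $\Gamma-e$.

If $q\geq4$, color the selector as in (S2) for the edge $ij$. Its outputs have colors $1$ and $2$, neither of which appears on $y_i$ or $y_j$. For $h\in I\setminus\{i,j\}$ both $s_h$ and $t_h$ have color $2$. So we can give $y_h$ color $1$ and color $C_h-y_h$ alternately with $\alpha_h$ and $\beta_h$. Again we obtain a coloring of $\Gamma-e$.

By Lemma \ref{lem:enclose}, $H$ lies in a $k$-critical subgraph of $\Gamma^+$. The number of vertices of $\Gamma^+$ is at most
$$n+(n+2m)+(6m+2)+(k-1)\leq 2n+9k.\qedhere$$
\end{proof}

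The argument for the lower bound is that of \cite[Lemma 2.1]{LMY}. We include it since it is short.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:two}]
Let $H$ consist of a clique $Z$ of size $k-3$, one more vertex $z$, and an independent set $W$ of size $n-k+2\geq3$, each vertex of which is joined to all of $Z\cup\{z\}$. Then $\chi(H)=k-2$. Let $G$ be a $k$-critical graph containing $H$.

Fix $w\in W$ and a $(k-1)$-coloring of $G-zw$. The vertices $z$ and $w$ have the same color, so exactly one color $\gamma$ is missing on $Z\cup\{z\}$. All vertices of $W\setminus\{w\}$ have color $\gamma$. Since $w$ is arbitrary and $|W|\geq3$, it follows that $W$ is independent in $G$.

The vertex $w$ has a neighbor $\tilde w$ of color $\gamma$, as otherwise we could recolor $w$ with $\gamma$ and obtain a $(k-1)$-coloring of $G$. The only neighbor of $\tilde w$ in $W$ is $w$. Hence the vertices $\tilde w$, $w\in W$, are distinct, and none of them lies in $W$ or in $Z\cup\{z\}$. Therefore $|V(G)|\geq n+|W|=2n-k+2$.
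\end{proof}

\section{Construction with no new short cycles}

To prove Theorem \ref{thm:girth} we need an edge selector for $F$ that records the edges of $F$ instead of its non-edges. Using the edges of $F$, it is easy to force all neighbors of a selected vertex $u$ to be marked, but other vertices may be marked as well. We exclude these by checking that the number of marked vertices does not exceed the degree of $u$. The idea of certifying a set through its size is the one behind the theorem of Immerman \cite{Im} and Szelepcs\'enyi \cite{Sz}.

\subsubsection*{Step 1: Circuits}

We read color $1$ as {\em true} and color $2$ as {\em false}. The next lemma is a form of the standard reduction of satisfiability to $3$-coloring (see \cite{GJS}).

\begin{lemma}\label{lem:circuit}
Let $P$ be a property of $N$ Boolean variables that is computed by a circuit with $M$ gates, each having at most two inputs. Then there is a list graph with $O(N+M)$ vertices and edges in which every variable is represented by a vertex with list $\{1,2\}$, and a coloring of these vertices extends to the whole list graph if and only if it satisfies $P$.
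\end{lemma}

\begin{proof}
Introduce a new variable for each gate. The correct operation of a gate is expressed by at most four clauses with at most three literals each. Add a clause stating that the output is true. An assignment to the original variables satisfies $P$ if and only if it extends to one satisfying all the clauses.

Represent each variable and its negation by two adjacent vertices with list $\{1,2\}$. For a clause with $j\leq3$ literals, add a $5$-cycle. Give $j$ of its vertices the list $\{1,2,3\}$ and join them to the $j$ literals, one to each. Give the other vertices of the cycle the list $\{1,3\}$. Once the literals are colored, the colors available at a vertex of the cycle are $\{2,3\}$ if it is joined to a true literal, and $\{1,3\}$ otherwise. At least two vertices are of the second type. By Lemma \ref{lem:cycle}, the cycle can be colored exactly when the clause is satisfied.
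\end{proof}

\subsubsection*{Step 2: Sparse edge selectors}

\begin{lemma}\label{lem:sparse}
Every graph $F$ with $n$ vertices and at least one edge has an edge selector with $O(n)$ vertices, whose edge set consists of a copy of $F\times K_2$ and $O(n)$ other edges.
\end{lemma}

\begin{proof}
For each $u\in V(F)$ take three Boolean variables $s_u,t_u,z_u$. Let $P$ be the property that the following three conditions hold.
\begin{itemize}
\item[(P1)] Some $s_u$ is true and some $t_v$ is true.
\item[(P2)] For every $v$, if $t_v$ is true then so is $z_v$.
\item[(P3)] The number of true variables $z_v$ is at most $\min\{d_F(u): s_u\text{ is true}\}$.
\end{itemize}

We claim that $P$ has a circuit with $O(n)$ gates. This is clear for (P1) and (P2). For (P3), assume that (P1) holds and let $\delta$ be the minimum in (P3). List the vertices as $u_1,\ldots,u_n$ in nondecreasing order of degree. All the values $\pi_i=s_{u_1}\vee\cdots\vee s_{u_i}$, where $0\leq i\leq n$ and $\pi_0$ is false, can be computed with $O(n)$ gates. For $1\leq d\leq n$ let $i(d)$ be the number of vertices of degree less than $d$. Then $\pi_{i(d)}$ is true if and only if $\delta<d$, which happens for exactly $n-\delta$ values of $d$. Thus (P3) says that at most $n$ of the $2n$ bits
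$$z_{u_1},\ldots,z_{u_n},\ \pi_{i(1)},\ldots,\pi_{i(n)}$$
are true. Add up these bits in binary along a balanced binary tree. At height $j$ there are $O(n/2^j)$ additions, each using $O(j)$ gates, so the sum is computed with $O(n)$ gates. Comparing it with $n$ takes $O(\log n)$ more. This proves the claim.

Take the list graph of Lemma \ref{lem:circuit} for $P$, and denote the vertex representing a variable by the same symbol. For each $v\in V(F)$ add a vertex $a_v$ with list $\{2,3\}$, a vertex $b_v$ with list $\{1,3\}$, and the edges $z_va_v$ and $a_vb_v$. Join $s_u$ to $b_v$ for every ordered pair $(u,v)$ with $uv\in E(F)$. These last edges form a copy of $F\times K_2$.

Consider a coloring. It satisfies $P$. Among the vertices $u$ for which $s_u$ has color $1$, choose one of minimum degree. For each neighbor $w$ of $u$ in $F$, the vertices $b_w,a_w,z_w$ must have colors $3,2,1$, respectively. By (P3), no other $z_w$ has color $1$. By (P1) and (P2), some $t_v$ has color $1$ and so does $z_v$. Hence $uv\in E(F)$, which proves (S1).

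Given an edge $uv$ of $F$, let the true variables be $s_u$, $t_v$, and $z_w$ for all neighbors $w$ of $u$. This assignment satisfies $P$, so it extends to the list graph of Lemma \ref{lem:circuit}. If $w$ is a neighbor of $u$, color $a_w$ with $2$ and $b_w$ with $3$. Otherwise color $a_w$ with $3$ and $b_w$ with $1$. Every $b_w$ adjacent to $s_u$ has color $3$, and every $s_x$ with $x\neq u$ has color $2$. The coloring is therefore proper, which proves (S2).
\end{proof}

\subsubsection*{Step 3: Removing the short cycles}

Erd\H{o}s \cite{Er} proved that there are graphs of arbitrarily large girth and chromatic number. Hence we can fix a $k$-critical graph $R$ of girth at least $g$. Let $ab$ be an edge of $R$, and let $J$ be obtained from $R-ab$ by adding a new vertex $c$ adjacent only to $b$. Call $a$ and $c$ the {\em ends} of $J$.

The graph $R-ab$ is $q$-colorable, and $a$ and $b$ have the same color in each of its $q$-colorings. So a coloring of the two ends extends to a $q$-coloring of $J$ if and only if they have different colors. Moreover, $J$ has no cycle shorter than $g$, and the distance between its ends is at least $g$.

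\begin{proof}[Proof of Theorem \ref{thm:girth}]
Let $H'$ be as in Lemma \ref{lem:isolated}. Let $S$ be the edge selector for $H'$ given by Lemma \ref{lem:sparse}, and let $B$ be the copy of $H'\times K_2$ in $S$. By Lemmas \ref{lem:gamma} and \ref{lem:enclose}, the graph $G_0=\Gamma(H',S)^+$ encloses $H'$. The subgraphs $H'$ and $B$ of $G_0$ are vertex-disjoint. By Lemma \ref{lem:sparse} and Part 1 of Lemma \ref{lem:force}, $G_0$ has $O_k(n)$ vertices and $O_k(n)$ edges outside $H'\cup B$.

Replace every edge $xy$ of $G_0$ outside $H'\cup B$ by a copy of $J$ with ends $x$ and $y$, all other vertices of the copies being new and distinct. Call the resulting graph $G_1$. A copy of $J$ imposes on its ends the same condition as an edge does, so $G_1$ encloses $H'$. Also, $H'$ is induced in $G_1$. By Lemma \ref{lem:enclose}, $G_1$ has a $k$-critical subgraph $G$ in which $H'$, and hence $H$, is induced. Since $e(H')+e(B)=3e(H')\leq3e(H)+3n$ and the size of $J$ depends only on $k$ and $g$, Part 1 holds.

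A cycle of $G_1$ that uses an edge of a copy of $J$ either lies in this copy or contains a path between its ends. In both cases its length is at least $g$. Thus all shorter cycles lie in $H'\cup B$. The graphs $H'$ and $B$ differ from $H$ and $H\times K_2$ only in components that are stars or single vertices, and Part 2 follows.

Finally, $H\times K_2$ is bipartite. Each of its cycles projects to a closed walk in $H$ of the same length which never reverses its last step, and such a walk contains a cycle. So the girth of $H\times K_2$ is at least that of $H$, which gives the last assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:turan}]
Clearly $ex_k(n,\F)\leq ex(n,\F)$. Let $g\geq3$ exceed the number of vertices of every member of $\F$. Put $C=C(k,g)$, where we may assume that $C\geq1$, and let $m=\lfloor n/C\rfloor$, with $n$ large. By averaging, an $\F$-free graph with $n$ vertices and $ex(n,\F)$ edges has a bipartite subgraph $H$ on $m$ vertices with
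$$e(H)\geq\frac12\cdot\frac{m(m-1)}{n(n-1)}\,ex(n,\F)=\Omega(ex(n,\F)).$$
As $\chi(H)\leq2\leq k-2$, the graph $H$ is $k$-admissible. Let $G$ be the $k$-critical graph given by Theorem \ref{thm:girth}. It has at most $n$ vertices and at least $e(H)$ edges.

Suppose that $G$ contains some $F\in\F$. Every edge of $F$ lies on a cycle shorter than $g$. Since $H$ is bipartite, $H\times K_2$ consists of two disjoint copies of $H$. By Part 2 of Theorem \ref{thm:girth}, $F$ is contained in a disjoint union of three copies of $H$. But $F$ is connected and $H$ is $F$-free, a contradiction.
\end{proof}

\section{Concluding remarks and open problems}

\begin{itemize}
\item For $n\geq k+1$, Theorems \ref{thm:main} and \ref{thm:two} give
$$2n-k+2\leq f_k(n)\leq\big(8+\lceil\log_2(k-2)\rceil\big)n+4k.$$
This determines the order of $f_k(n)$ for every fixed $k$, but not the best constant. We do not know whether $\limsup_{n\to\infty}f_k(n)/n$ is bounded independently of $k$. The logarithm enters only through Lemma \ref{lem:force}.

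\item For $k=4$ the two constants are $2$ and $9$. By Theorem \ref{thm:two}, any example showing that $2$ is not the truth has to be $3$-chromatic.

\item The graphs $\Gamma(H,S)$ can be written down from $H$ in polynomial time, without knowing any of the colorings which show that $H$ is $k$-admissible. The last step, passing to a critical subgraph, is not explicit. It would be nice to have a construction that produces a critical graph directly.

\item The constant implicit in Corollary \ref{cor:turan} is very small. Already for $\F=\{C_4\}$, where the order of magnitude is $n^{3/2}$, it would be interesting to estimate the ratio $ex_k(n,\F)/ex(n,\F)$ and to find how it depends on $k$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Er} P. Erd\H{o}s, Graph theory and probability, {\em Canad. J. Math.} 11 (1959), 34--38.

\bibitem{GJS} M. R. Garey, D. S. Johnson and L. Stockmeyer, Some simplified NP-complete graph problems, {\em Theoret. Comput. Sci.} 1 (1976), 237--267.

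\bibitem{GL} D. Greenwell and L. Lov\'asz, Applications of product colouring, {\em Acta Math. Acad. Sci. Hungar.} 25 (1974), 335--340.

\bibitem{Ha} G. Haj\'os, \"Uber eine Konstruktion nicht $n$-f\"arbbarer Graphen, {\em Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 10 (1961), 116--117.

\bibitem{Im} N. Immerman, Nondeterministic space is closed under complementation, {\em SIAM J. Comput.} 17 (1988), 935--938.

\bibitem{JT} T. R. Jensen and B. Toft, {\em Graph Coloring Problems}, Wiley, New York, 1995.

\bibitem{LMY} C. Luo, J. Ma and T. Yang, On the maximum number of edges in $k$-critical graphs, arXiv:2301.01656.

\bibitem{Mu} V. M\"uller, On colorings of graphs without short cycles, {\em Discrete Math.} 26 (1979), 165--176.

\bibitem{Pe} W. Pegden, Critical graphs without triangles: an optimum density construction, {\em Combinatorica} 33 (2013), 495--512.

\bibitem{St} M. Stiebitz, Subgraphs of colour-critical graphs, {\em Combinatorica} 7 (1987), 303--312.

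\bibitem{Sz} R. Szelepcs\'enyi, The method of forced enumeration for nondeterministic automata, {\em Acta Inform.} 26 (1988), 279--284.

\bibitem{To} B. Toft, On the maximal number of edges of critical $k$-chromatic graphs, {\em Studia Sci. Math. Hungar.} 5 (1970), 461--470.

\end{thebibliography}

\end{document}
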